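\documentclass[10pt]{amsart}

\title{A Short Proof of the Classification of Principal Unipotent Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,amsfonts,tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\AV}{\operatorname{AV}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\unip}{\mathrm{Unip}}
\newcommand{\Irrep}{\mathrm{Irrep}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\ZP}{\mathrm{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
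\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\half}{\omega^{1/2}}

\begin{document}

\begin{abstract}
We give a short proof of Mason-Brown's classification of the special unipotent representations attached to the principal nilpotent orbit. After localization, the nonvanishing and the irreducibility of the relevant standard modules are both read off from the projective lines in the flag variety. The proof uses no Cayley transforms, character identities, or $\bK$-type computations.
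\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a connected reductive algebraic group over $\RR$, and put $G=\bG(\RR)$. Adams, Barbasch, and Vogan (\cite{ABV}) attach to each special nilpotent orbit of $\bG$ a finite set of irreducible representations of $G$, its \emph{special unipotent representations}. For the principal orbit, this set was determined by Mason-Brown (\cite{MB}). In this paper, we will give a simpler proof of his theorem, for the same class of groups.

\subsection{Principal unipotent representations}

Let $\fg$ be the complexified Lie algebra of $G$, and let $\bK$ be the complexification of a maximal compact subgroup. Write $\cN\subset\fg$ for the nilpotent cone and $\cO\subset\cN$ for the principal orbit. The only orbit sent to $\cO$ by Barbasch-Vogan duality is $\{0\}$, so the general definition reduces to the following.

\begin{definition}
Let $\Irrep_0(G)$ be the set of isomorphism classes of irreducible $(\fg,\bK)$-modules of infinitesimal character $0$. A module $X\in\Irrep_0(G)$ is \emph{principal unipotent} if the ideal $\Ann(X)\subset U(\fg)$ has associated variety $\cN$. These modules form a subset $\unip_R(\cO)\subseteq\Irrep_0(G)$.
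\end{definition}

\subsection{Main results}

The theorem of \cite{MB} says that $\unip_R(\cO)=\Irrep_0(G)$, and that induction matches this set with each of the following:
\begin{enumerate}
\item a set $\BB_0^*(G)$ of characters of Borel subalgebras, cut out by one condition for each simple root;
\item a set $\ZP_0^*(G)$ of twisted spherical principal series for Levi factors of $\theta$-stable parabolic subalgebras.
\end{enumerate}
The full statement is Corollary \ref{cor:main}. We will prove it on the flag variety, in three independent steps.

\emph{Nonvanishing} (Section \ref{sec:nonvanishing}). An irreducible $D$-module which is not pulled back from a partial flag variety is a quotient of a direct image from an affine variety. It therefore has global sections after any twist.

\emph{Irreducibility} (Section \ref{sec:irreducibility}). The two standard extensions of the local system attached to a parameter in $\BB_0^*(G)$ differ by a complex whose support is a union of lines. This support is too large to fit in the boundary of the orbit, unless it is empty.

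\emph{Annihilators} (Section \ref{sec:ideals}). The enveloping algebra at infinitesimal character $0$ is a simple ring. This gives $\unip_R(\cO)=\Irrep_0(G)$, and it also produces the principal nilpotent element required in (2).

We quote the localization and duality theorems, the formalism of $D$-modules, real parabolic induction and induction in stages, and basic facts about associated varieties and regular elements. The arXiv version of \cite{MB} starts from the same general theory. It then uses Cayley transforms and the attendant character identities, Clifford theory, the transfer theorem, Casselman's subrepresentation theorem, Kostant's theorems on the spherical principal series, and the irreducibility and minimal $\bK$-type theorems for cohomological induction. None of these further tools is needed here.

The closest earlier work in method is that of Hecht, Mili\v{c}i\'c, Schmid, and Wolf. For connected semisimple groups, they prove irreducibility and nonvanishing criteria at arbitrary infinitesimal character (\cite[Sec 8--9]{HMSW2}). Corollary \ref{cor:nonvanishing} and Proposition \ref{prop:clean} are, as statements, instances of their criteria; see also \cite[Sec 2]{DV} for the resulting picture of tempered modules. Their route passes through rank one calculations and the action of intertwining functors on standard sheaves. We do not use their results. Our irreducibility argument involves neither intertwining functors nor an induction on orbits. Our nonvanishing argument borrows the intertwining functors of Beilinson and Bernstein (\cite{BB83}), but needs only their definition and does not involve $\bK$. Other borrowed ideas are credited where they appear.

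\tableofcontents

\section{Preliminaries}

Write $\sigma$ for the complex conjugation of $\bG$ and $\theta$ for the Cartan involution, so that $\bK=\bG^\theta$ and $\fg=\fk\oplus\fp$. Complex groups are in boldface, their real points are in italics, and complex Lie algebras are in gothic. We identify $\fg$ with $\fg^*$ by a nondegenerate form invariant under $\bG$ and $\theta$.

\subsection{Cartan subgroups and roots}\label{sec:roots}

Let $\fh=\ft\oplus\fa$ be a $\theta$-stable Cartan subalgebra, with $\ft\subset\fk$ and $\fa\subset\fp$, and put $\bT=\mathbf{H}\cap\bK$. After conjugating by $\bK$, we may assume that $\fh$ is also $\sigma$-stable (\cite{Matsuki}). Then so is any $\theta$-stable Levi subalgebra $\fl\supseteq\fh$, and one-dimensional $(\fl,\bL\cap\bK)$-modules are the same as continuous characters of $L$. For an $\fh$-stable subspace $\fu\subset\fg$, let $\rho(\fu)$ be half the sum of its weights and $\det(\fu)$ its top exterior power.

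A root $\alpha$ is \emph{real} if $\theta\alpha=-\alpha$, \emph{imaginary} if $\theta\alpha=\alpha$, and \emph{complex} otherwise. An imaginary root is \emph{compact} if $\fg_\alpha\subset\fk$ and \emph{noncompact} if $\fg_\alpha\subset\fp$. For $\alpha$ real, put $m_\alpha=\alpha^\vee(-1)\in\bT$. We call $\alpha$ \emph{even} or \emph{odd} for a character $\chi$ of $H$ according as $\chi(m_\alpha)$ is $1$ or $-1$.

A $\theta$-stable Levi subalgebra $\fl$ is \emph{split modulo center} if $\fh\subseteq\fl$ can be chosen so that all roots of $\fl$ are real.

\begin{lemma}\label{lem:characters}
Suppose all roots of $\fh$ in $\fl$ are real. Then restriction is a bijection from the characters of $L$ to the characters of $H$ which are trivial on $\alpha^\vee(\RR^\times)$ for each simple root $\alpha$ of $\fl$.
\end{lemma}

\begin{proof}
Let $\phi:\tilde L\to L$ be the map on real points from the simply connected cover of the derived group of $\bL$. The group $\tilde L$ is split, connected, and semisimple, so every character of $L$ is trivial on the normal subgroup $\phi(\tilde L)$. The Bruhat decomposition gives $L=H\phi(\tilde L)$. Hence $L/\phi(\tilde L)\simeq H/\phi(\tilde H)$, where $\tilde H=\phi^{-1}(H)$. Finally, $\tilde H$ is the product of the groups $\alpha^\vee(\RR^\times)$, since the simple coroots form a basis of its cocharacter lattice.
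\end{proof}

\subsection{Associated varieties and regular elements}

The associated variety $\AV(X)$ of a finitely generated $U(\fg)$-module is the support of the $S(\fg)$-module $\gr X$, for any good filtration. If $X$ is a $(\fg,\bK)$-module, then $\AV(X)\subset\fp$. The associated variety of an ideal $J$ is the zero set of $\gr J$.

\begin{theorem}[\cite{Vogan1991}, Theorem 8.4]\label{thm:AV}
If $X$ is an irreducible $(\fg,\bK)$-module and $\AV(\Ann(X))$ is the closure of a nilpotent orbit, then $\AV(X)$ meets that orbit.
\end{theorem}

Let $J_0\subset U(\fg)$ be the ideal generated by the kernel of the infinitesimal character $0$, and put $U_0=U(\fg)/J_0$. An element of $\fg$ is \emph{regular} if its centralizer has dimension equal to the rank. The regular elements form a Zariski open set, which meets $\cN$ in $\cO$.

\begin{theorem}[Kostant, \cite{Kostant1959}, \cite{Kostant1963}]\label{thm:Kostant}
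We have $\AV(J_0)=\cN$. An element of the nilradical of a Borel subalgebra is regular if and only if its component in each simple root space is nonzero.
\end{theorem}

\subsection{Parabolic induction}

Let $\fq=\fl\oplus\fu$ be a parabolic subalgebra with $\theta$-stable Levi factor. For an $(\fl,\bL\cap\bK)$-module $V$, set
$$R^i\bI_\fq^\fg V:=R^i\Gamma_{\bL\cap\bK}^{\bK}\left(\mathrm{Hom}_\fq(U(\fg),V\otimes\det(\fu))_{\bL\cap\bK\text{-finite}}\right),$$
where $\Gamma_{\bL\cap\bK}^\bK$ is the Zuckerman functor. We omit $R^0$ from the notation. These functors commute with tensoring by a one-dimensional $(\fg,\bK)$-module.

\begin{proposition}[\cite{Vogan1981}, Sec 6.3; \cite{KV}, Chapter XI]\label{prop:stages}
Suppose all roots of $\fh$ in $\fl$ are real. Let $\fb$ be a Borel subalgebra with $\fh\subset\fb\subset\fq$, and let $\chi$ be a character of $H$. Then $\bI_{\fb\cap\fl}^\fl\chi$ is the Harish-Chandra module of the principal series of $L$ obtained by unnormalized induction from $\chi\otimes\det(\fn\cap\fl)$, where $\fn$ is the nilradical of $\fb$. The higher derived functors of this induction vanish, and
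$$R^i\bI_\fb^\fg\chi\simeq R^i\bI_\fq^\fg\left(\bI_{\fb\cap\fl}^\fl\chi\right)\qquad\text{for all } i.$$
\end{proposition}

\subsection{$D$-modules and the flag variety}\label{sec:Dmodules}

Our reference is \cite{HTT}. We identify regular holonomic $D$-modules with perverse sheaves. The functors $f_*,f_!,f^*,f^!$ are derived, and $\cH^i$ denotes $D$-module (that is, perverse) cohomology. The ordinary direct image of quasi-coherent sheaves is written $f_\bullet$. For $f$ smooth of relative dimension $d$, we will use two standard facts.
\begin{itemize}
\item[(D1)] The functor $f^\dagger:=f^*[d]=f^![-d]$ is exact. It satisfies base change, commutes with intermediate extension, and is the usual pullback on underlying quasi-coherent sheaves.
\item[(D2)] If $f$ is also affine, then $f_*M$ is computed by the relative de Rham complex, placed in degrees $-d,\dots,0$. In particular, $\cH^if_*M=0$ for $i>0$, and the quasi-coherent sheaf $\cH^0f_*M$ is a quotient of $f_\bullet(\Omega_f^d\otimes M)$.
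\end{itemize}

Let $\cB$ be the flag variety of $\fg$. Each simple root $\alpha$ gives a $\mathbb{P}^1$-bundle $\pi_\alpha:\cB\to\cP_\alpha$ over a partial flag variety. We call its fibers \emph{$\alpha$-lines}.

The canonical bundle of $\cB$ has a square root $\half$, which has degree $-1$ on each $\alpha$-line. It is equivariant for the simply connected cover of the derived group of $\bG$. Thus $\fg$ acts on it, with the center acting by $0$, and a Borel subalgebra $\fh\oplus\fn$ acts on the corresponding fiber by $\rho(\fn)$. Let $\cD$ be the $\bG$-equivariant sheaf of differential operators on $\half$. Then $M\mapsto\half\otimes M$ is an equivalence from ordinary $D$-modules on $\cB$ to $\cD$-modules.

\begin{theorem}[Beilinson-Bernstein, \cite{BB81}; see also \cite{Milicic}]\label{thm:localization}
We have $\Gamma(\cB,\cD)=U_0$, and quasi-coherent $\cD$-modules have no higher cohomology. Taking global sections is a bijection from the irreducible $\bK$-equivariant $\cD$-modules with nonzero global sections to $\Irrep_0(G)$.
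\end{theorem}

\section{The Two Classifications}

The two parameter sets are defined in Sections \ref{sec:unipotentBB} and \ref{sec:Zuckerman}. The three steps described in the introduction come between them, and are combined in Section \ref{sec:main}.

\subsection{Beilinson-Bernstein parameters}

\begin{definition}
Let $\BB_0(G)$ be the set of $\bK$-conjugacy classes $\gamma=[\fh,\fb,\chi]$, where $\fh$ is a $\theta$-stable Cartan subalgebra, $\fb=\fh\oplus\fn$ is a Borel subalgebra, and $\chi$ is a one-dimensional $(\fh,\bT)$-module with $d\chi=-\rho(\fn)$. The roots of $\fh$ in $\fn$ are called positive.
\end{definition}

Given $\gamma$, let $j:Y\hookrightarrow\cB$ be the inclusion of the orbit $Y=\bK\cdot\fb$. This is an affine morphism. The stabilizer of $\fb$ is $\bT\ltimes(\bK\cap\mathbf{N})$, so $\chi^{-1}$ defines a $\bK$-equivariant line bundle $\tau$ on $Y$. The Lie algebra $\fk$ acts on
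$$E:=\tau\otimes\omega^{-1/2}|_Y,$$
and the isotropy subalgebras act by $0$ on the fibers. This action is therefore a flat connection. Some tensor power of $E$ is trivial, because the character $\chi^2\otimes\det(\fn)$ of $\bT$ has differential $0$. So $E$ is regular, and we regard it also as a local system. Put
$$\cI_\gamma:=\half\otimes j_*E[\dim Y],\qquad \cL_\gamma:=\half\otimes j_{!*}E[\dim Y].$$
The assignment $\gamma\mapsto\cL_\gamma$ is a bijection from $\BB_0(G)$ to the set of irreducible $\bK$-equivariant $\cD$-modules (\cite{BB81}, \cite{HMSW1}). The standard sheaves $\cI_\gamma$ are related to parabolic induction by the duality theorem.

\begin{theorem}[\cite{HMSW1}, Theorem 4.3; see also \cite{Oshima}]\label{thm:duality}
Let $\gamma=[\fh,\fb,\chi]\in\BB_0(G)$ and $s=\dim(\fn\cap\fk)$. For all $i$,
$$R^i\bI_\fb^\fg\chi\simeq H^{s-i}(\cB,\cI_\gamma)^\vee\otimes\det(\fk).$$
\end{theorem}

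Here $\vee$ denotes the contragredient, and $\det(\fk)$ is a character of the component group of $\bK$, viewed as a $(\fg,\bK)$-module on which $\fg$ acts by $0$. It is trivial when $\bK$ is connected. All that will matter is that $X\mapsto X^\vee\otimes\det(\fk)$ permutes $\Irrep_0(G)$.

\subsection{Principal unipotent parameters}\label{sec:unipotentBB}

\begin{definition}[\cite{MB}]\label{def:unipotentBB}
Let $\BB_0^*(G)$ be the set of $[\fh,\fb,\chi]\in\BB_0(G)$ such that, for each simple root $\alpha$,
\begin{itemize}
\item[(i)] if $\alpha$ is imaginary, then $\alpha$ is noncompact (the parameter is \emph{large});
\item[(ii)] if $\alpha$ is complex, then $\theta\alpha$ is positive (the parameter is \emph{type Z});
\item[(iii)] if $\alpha$ is real, then $\alpha$ is even for $\chi$.
\end{itemize}
\end{definition}

For such a parameter, let $\fl^Z$ be the sum of $\fh$ and the real root spaces, let $\fu^Z$ be the sum of the other positive root spaces, and put $\fq^Z=\fl^Z\oplus\fu^Z$.

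\begin{lemma}\label{lem:parabolic}
Let $\gamma\in\BB_0^*(G)$. Then $\fq^Z$ is a $\theta$-stable parabolic subalgebra, and the simple roots of its Levi factor $\fl^Z$ are the real simple roots. If $\pi:\cB\to\cP$ is the projection to the variety of conjugates of $\fq^Z$, then
$$\pi(\overline Y)=\pi(Y)=\bK\cdot\fq^Z.$$
\end{lemma}

\begin{proof}
Choose $\xi\in\fh$ on which the real simple roots take the value $0$ and the other simple roots take the value $1$. If $\alpha$ is simple and not real, then $\theta\alpha$ is positive and not real, so $\alpha(\theta\xi)>0$. Hence $\eta=\xi+\theta\xi$ is positive on every simple root which is not real. Since $\eta\in\ft$, every real root vanishes on it. So $\fl^Z$ is the centralizer of $\eta$, and $\fu^Z$ is the sum of the positive eigenspaces of $\ad\eta$. This proves the first assertion. It also shows that $\fq^Z\cap\fk$ is parabolic in $\fk$. Thus $\pi(Y)=\bK\cdot\fq^Z$ is closed, and the second assertion follows.
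\end{proof}

We now translate Definition \ref{def:unipotentBB} into geometry. Fix $\gamma\in\BB_0(G)$ and a simple root $\alpha$, and let $\ell$ be the $\alpha$-line through $\fb$. Call $\alpha$ a \emph{descent} of $\gamma$ if $Y\cap\ell$ is dense in $\ell$ and $E$ is constant on $Y\cap\ell$. The following calculation is familiar from \cite{LV} and \cite{Vogan1983}.

\begin{lemma}\label{lem:lines}
A parameter $\gamma\in\BB_0(G)$ lies in $\BB_0^*(G)$ if and only if it has no descents. If $\alpha$ is a real simple root, then $Y\cap\ell\simeq\CC^\times$, and $E$ has monodromy $-\chi(m_\alpha)$ on it.
\end{lemma}

\begin{proof}
The stabilizer of $\ell$ in $\bK$ acts transitively on $Y\cap\ell$. Its Lie algebra $\fk\cap(\fb+\fg_{-\alpha})$ is spanned by $\ft$ and the vectors $X_\beta+\theta X_\beta$, where $X_\beta\in\fg_\beta$ and each of $\beta,\theta\beta$ is either positive or equal to $-\alpha$. It acts on $\ell$ through its image in the quotient $\mathfrak{sl}_2=\langle X_\alpha,\alpha^\vee,X_{-\alpha}\rangle$ of $\fb+\fg_{-\alpha}$. This image is given in the middle column below.
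\begin{center}
\begin{tabular}{l|l|l}
$\alpha$ & image in $\mathfrak{sl}_2$ & $Y\cap\ell$\\ \hline
compact imaginary & $\mathfrak{sl}_2$ & $\ell$\\
noncompact imaginary & $\langle\alpha^\vee\rangle$ & finite\\
complex, $\theta\alpha<0$ & $\langle\alpha^\vee,X_{-\alpha}\rangle$ & $\CC$\\
complex, $\theta\alpha>0$ & $\langle\alpha^\vee,X_{\alpha}\rangle$ & finite\\
real & $\langle X_\alpha+\theta X_\alpha\rangle$ & $\CC^\times$
\end{tabular}
\end{center}
The last column follows, since $Y\cap\ell$ is a finite disjoint union of translates of the orbit of $\fb$ under the identity component of the stabilizer. As $\ell$ and $\CC$ are simply connected, this identifies the descents among the roots which are not real.

Suppose $\alpha$ is real. Scale $X_\alpha$ so that $(X_\alpha,\alpha^\vee,-\theta X_\alpha)$ is an $\mathfrak{sl}_2$-triple. The resulting homomorphism $SL_2(\CC)\to\bG$ takes $SO_2(\CC)$ into $\bK$ and $-1$ to $m_\alpha$, and it identifies $Y\cap\ell$ with $SO_2(\CC)/\{\pm1\}$. The orbits of $SO_2(\CC)$ in $E$ are horizontal. So the monodromy is the scalar by which $-1$ acts on the fiber of $E$ at $\fb$, namely
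$$\chi(m_\alpha)^{-1}(-1)^{\langle\rho(\fn),\alpha^\vee\rangle}=-\chi(m_\alpha).$$
In particular, $\alpha$ is a descent exactly when it is odd.
\end{proof}

\subsection{Nonvanishing}\label{sec:nonvanishing}

The next statement is a geometric form of the classical description of the $\tau$-invariant (compare \cite[Chapter 7]{Vogan1981} and \cite{HMSW2}). We prove it directly.

\begin{proposition}\label{prop:sections}
Let $M$ be an irreducible regular holonomic $D$-module on $\cB$. Then $\Gamma(\cB,\half\otimes M)=0$ if and only if $M\simeq\pi_\alpha^\dagger N$ for some simple root $\alpha$ and some regular holonomic $D$-module $N$ on $\cP_\alpha$.
\end{proposition}

\begin{proof}
Suppose $M\simeq\pi_\alpha^\dagger N$. Locally on $\cP_\alpha$, the sheaf $\half\otimes M$ is the external product of $N$ with $\cO_{\mathbb{P}^1}(-1)$. So it has no nonzero global sections.

Now suppose $M$ is not of this form for any $\alpha$. For $w$ in the Weyl group, let $C_w\subset\cB\times\cB$ be the variety of pairs in relative position $w$. Its two projections $p_w,q_w$ to $\cB$ are smooth and affine. By (D1) and (D2), the intertwining functor
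$$R_w:=p_{w*}\,q_w^\dagger$$
is right $t$-exact. If the lengths of $v$ and $w$ add, then $C_v\times_\cB C_w\simeq C_{vw}$. Base change then gives $R_{vw}\simeq R_vR_w$, and hence
\begin{equation}\label{eqn:composition}
\cH^0R_{vw}M\simeq\cH^0R_v(\cH^0R_wM).
\end{equation}

For a simple root $\alpha$, the variety $C_{s_\alpha}$ is the complement of the diagonal $\delta:\cB\to\cB\times_{\cP_\alpha}\cB$. Let $p,q$ be the two projections of this fiber product. We have $\delta^!q^\dagger M=M[-1]$ and $p_*q^\dagger M=\pi_\alpha^\dagger\pi_{\alpha*}M$. So applying $p_*$ to the open-closed triangle for $q^\dagger M$ gives a triangle
$$M[-1]\to\pi_\alpha^\dagger\pi_{\alpha*}M\to R_{s_\alpha}M\to M.$$
Since $\cH^1R_{s_\alpha}M=0$, we obtain an exact sequence
$$\cH^0R_{s_\alpha}M\to M\to\pi_\alpha^\dagger\cH^1\pi_{\alpha*}M\to0.$$
The third term is zero, as otherwise the irreducible module $M$ would be isomorphic to it. Hence $\cH^0R_{s_\alpha}M$ surjects onto $M$ for every $\alpha$. The functors $\cH^0R_v$ preserve surjections. By (\ref{eqn:composition}) and induction on length, $\cH^0R_wM$ surjects onto $M$ for every $w$.

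Take $w$ to be the longest element. Then $C:=C_w\simeq\bG/\mathbf{H}$ is an affine variety. By (D2) and the projection formula, $\half\otimes M$ is a quotient of $p_{w\bullet}\cF$ for some quasi-coherent sheaf $\cF$ on $C$. We claim that $p_{w\bullet}\cF$ is generated by its global sections. Indeed, let $V\subset\cB$ be an affine open set and put $V'=p_w^{-1}(V)$. The graph of $p_w$ embeds $V'$ as a closed subvariety of $C\times V$, so $\CC[C]\otimes\CC[V]\to\CC[V']$ is onto. Therefore
$$\cF(V')=\CC[V']\otimes_{\CC[C]}\cF(C)$$
is generated over $\CC[V]$ by $\cF(C)$, as claimed. The nonzero sheaf $\half\otimes M$ is thus generated by its global sections as well.
\end{proof}

\begin{corollary}\label{cor:nonvanishing}
Let $\gamma\in\BB_0(G)$. Then $\Gamma(\cB,\cL_\gamma)\neq0$ if and only if $\gamma\in\BB_0^*(G)$.
\end{corollary}

\begin{proof}
Let $Y^\circ$ be the connected component of $Y$ containing $\fb$, and let $M$ be the intermediate extension of $E|_{Y^\circ}[\dim Y]$. Then $M$ is irreducible, and $\cL_\gamma$ is a direct sum of $\bK$-translates of $\half\otimes M$. By Lemma \ref{lem:lines} and Proposition \ref{prop:sections}, it is enough to show that $M$ is a pullback along $\pi_\alpha$ if and only if $\alpha$ is a descent.

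If $M$ is a pullback, then as a constructible complex it has constant cohomology sheaves along the $\alpha$-line $\ell$ through $\fb$. So $\ell\subset\overline Y$, the set $Y\cap\ell$ is open in $\ell$, and $E$ is constant on it.

Conversely, let $\alpha$ be a descent, and put $V=\pi_\alpha(Y^\circ)$. The map of homogeneous spaces $Y^\circ\to V$ is a fiber bundle, and $E$ is constant on its connected fiber $Y\cap\ell$. So $E|_{Y^\circ}$ is the pullback of a local system $E'$ on $V$. Since $Y^\circ$ is open and dense in $\pi_\alpha^{-1}(V)$, (D1) shows that $M\simeq\pi_\alpha^\dagger N$, where $N$ is the intermediate extension of $E'[\dim V]$.
\end{proof}

\subsection{Irreducibility}\label{sec:irreducibility}

As in \cite{LV}, we use the fact that a nontrivial local system of rank one on $\CC^\times$ has no cohomology, with or without compact supports.

\begin{proposition}\label{prop:clean}
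If $\gamma\in\BB_0^*(G)$, then $\cI_\gamma=\cL_\gamma$.
\end{proposition}

\begin{proof}
Let $F$ be the cone of $j_!E\to j_*E$, and let $S$ be the set of points where $F$ has nonzero stalk. This is a constructible subset of the closed set $\overline Y\setminus Y$. We must show that it is empty.

Let $\alpha$ be a real simple root. By Lemma \ref{lem:lines}, $Y\to\pi_\alpha(Y)$ is a fiber bundle with fiber $\CC^\times$, and $E$ has monodromy $-1$ on each fiber. So both direct images of $E$ along this map vanish. As $\pi_\alpha$ is proper, we get $\pi_{\alpha*}j_!E=\pi_{\alpha*}j_*E=0$, and hence $\pi_{\alpha*}F=0$. By proper base change,
$$H^*(\ell,F|_\ell)=0\qquad\text{for every $\alpha$-line }\ell.$$
If $S\cap\ell$ is finite, this group is the direct sum of the stalks of $F$ along $\ell$, so $S\cap\ell$ is empty. Therefore every $\alpha$-line which meets $S$ lies in $\overline S$. Since $\pi_\alpha$ is an open map,
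$$\overline S=\overline{\pi_\alpha^{-1}(\pi_\alpha(S))}=\pi_\alpha^{-1}\bigl(\overline{\pi_\alpha(S)}\bigr).$$
That is, $\overline S$ is a union of $\alpha$-lines.

Now consider the projection $\pi:\cB\to\cP$ of Lemma \ref{lem:parabolic}. Its fibers are flag varieties of $\fl^Z$. By the Bruhat decomposition, any two points in a fiber are joined by a chain of lines belonging to real simple roots. So $\overline S$ is a union of fibers of $\pi$. Each of these fibers meets $Y$, because $\pi(\overline Y)=\pi(Y)$. But $\overline S$ is disjoint from $Y$. Hence it is empty.
\end{proof}

\subsection{Principal unipotent ideals}\label{sec:ideals}

The following fact is well known; it follows, for example, from Duflo's theorem (\cite{Duflo}). Localization gives a quick proof.

\begin{proposition}\label{prop:simple}
The ring $U_0$ is simple. Consequently, $\Irrep_0(G)=\unip_R(\cO)$.
\end{proposition}

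\begin{proof}
For $x\in\cB$, the fiber $V_x=\CC_x\otimes_{\cO_\cB}\cD$ is a right Verma module of infinitesimal character $0$. It is irreducible, since only one highest weight has this infinitesimal character.

Let $J\subset U_0$ be a nonzero two-sided ideal. A nonzero element of $J$ is a nonzero section of the locally free sheaf $\cD$, so it has nonzero image in some $V_x$. Then $V_xJ=V_x$, which says that the fiber of $\cD/\cD J$ at $x$ is zero. This sheaf is $\bG$-equivariant, so it vanishes. Thus generators $u_1,\dots,u_n$ of $J$ as a left ideal define a surjection $\cD^n\to\cD$. By Theorem \ref{thm:localization}, the induced map $U_0^n\to U_0$ is surjective. Hence $J=U_0$.

It follows that every $X\in\Irrep_0(G)$ has annihilator $J_0$, and $\AV(J_0)=\cN$ by Theorem \ref{thm:Kostant}.
\end{proof}

\begin{corollary}\label{cor:principal}
If $\gamma\in\BB_0^*(G)$, then $\fq^Z\cap\fp$ meets $\cO$.
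\end{corollary}

\begin{proof}
The module $X=\Gamma(\cB,\cL_\gamma)$ lies in $\Irrep_0(G)$ by Corollary \ref{cor:nonvanishing}. By Proposition \ref{prop:simple} and Theorem \ref{thm:AV}, $\AV(X)$ contains an element $e\in\cO\cap\fp$.

We bound $\AV(X)$ in the usual way (cf.\ \cite{BorhoBrylinski}). A good filtration on $\cL_\gamma$ induces a filtration on $X$ with
$$\gr X\subseteq\Gamma(T^*\cB,\gr\cL_\gamma).$$
The moment map $T^*\cB\to\fg$ is proper, and $\cL_\gamma$ is supported on $\overline Y$. So the right side is a finitely generated $S(\fg)$-module, supported in the union of the nilradicals of the Borel subalgebras in $\overline Y$. Thus $e$ lies in one of these Borel subalgebras. By Lemma \ref{lem:parabolic}, a $\bK$-conjugate of $e$ lies in $\fq^Z$.
\end{proof}

\subsection{Zuckerman parameters}\label{sec:Zuckerman}

\begin{definition}[\cite{MB}]\label{def:Z}
Let $\ZP_0^*(G)$ be the set of $\bK$-conjugacy classes $[\fl,\fq,\chi^\#]$, where
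\begin{itemize}
\item[(i)] $\fq=\fl\oplus\fu$ is a $\theta$-stable parabolic subalgebra, whose Levi factor $\fl$ is $\theta$-stable and split modulo center;
\item[(ii)] $\chi^\#$ is a one-dimensional $(\fl,\bL\cap\bK)$-module with $d\chi^\#=-\rho(\fu)$;
\item[(iii)] the set $(\fu\cap\fp)+(\cN\cap\fl\cap\fp)$ meets $\cO$.
\end{itemize}
\end{definition}

An element of $\fq$ is nilpotent exactly when its component in $\fl$ is. So (iii) says that $\fq\cap\fp$ meets $\cO$.

Given (i), choose a $\theta$-stable Cartan subalgebra $\fh\subset\fl$ for which the roots of $\fl$ are real, and a Borel subalgebra $\fb=\fh\oplus\fn\subset\fq$. The pair $(\fh,\fb)$ is unique up to conjugation by $\bL\cap\bK$. Let $|\rho_L|$ be the positive character $|\det(\fn\cap\fl)|^{1/2}$ of $H$. It has differential $\rho(\fn\cap\fl)$ and is trivial on $T$. Following \cite{MB}, put
$$S_0(L):=\bI_{\fb\cap\fl}^\fl\left(|\rho_L|^{-1}\right).$$
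This is the spherical principal series of $L$ of infinitesimal character $0$, up to a sign character (see Remark \ref{rmk:conventions}).

Now let $[\fh,\fb,\chi]\in\BB_0^*(G)$ and take $\fq=\fq^Z$, $\fl=\fl^Z$. The character $\chi\otimes|\rho_L|$ has differential $-\rho(\fu^Z)$, which vanishes on the coroots of $\fl$. It is also trivial on $m_\alpha$ for each simple root $\alpha$ of $\fl$. By Lemma \ref{lem:characters}, it extends uniquely to a character $\chi^Z$ of $L$.

\begin{proposition}\label{prop:Z}
The formula $Z[\fh,\fb,\chi]=[\fl^Z,\fq^Z,\chi^Z]$ defines a surjection $Z:\BB_0^*(G)\to\ZP_0^*(G)$. Moreover, $\fn\cap\fk=\fu^Z\cap\fk$, and
\begin{equation}\label{eqn:triangle}
R^i\bI_\fb^\fg\chi\simeq R^i\bI_{\fq^Z}^\fg\left(\chi^Z\otimes S_0(L^Z)\right)\qquad\text{for all }i.
\end{equation}
\end{proposition}

\begin{proof}
The map takes values in $\ZP_0^*(G)$ by Lemma \ref{lem:parabolic} and Corollary \ref{cor:principal}. We have $\fn\cap\fk=\fu^Z\cap\fk$ because $\fn\cap\theta\fn=\fu^Z$. Induction commutes with tensoring by $\chi^Z$, so (\ref{eqn:triangle}) follows from Proposition \ref{prop:stages}.

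For surjectivity, let $[\fl,\fq,\chi^\#]\in\ZP_0^*(G)$. Choose $(\fh,\fb)$ as above, and put $\chi=\chi^\#|_H\otimes|\rho_L|^{-1}$. Then $\gamma=[\fh,\fb,\chi]$ lies in $\BB_0(G)$. Since $\theta\fu=\fu$, the real roots are exactly the roots of $\fl$, and $\gamma$ is type Z. The real simple roots are even by Lemma \ref{lem:characters}. Once we know that $\gamma$ is large, we will have $\gamma\in\BB_0^*(G)$ and $Z(\gamma)=[\fl,\fq,\chi^\#]$.

Let $\fm$ be the centralizer of $\fa$ in $\fg$; its roots are the imaginary roots. Let $\fa'\subseteq\fa$ be the dense open set of elements with centralizer $\fm$. For $a\in\fa'$, the operator $\ad a$ on $\fq$ is semisimple, exchanges $\fq\cap\fk$ with $\fq\cap\fp$, and has kernel $\fh\oplus(\fm\cap\fn)$. Hence
$$\fq\cap\fp=[\fq\cap\fk,a]\oplus\fa\oplus(\fm\cap\fn\cap\fp).$$
So the action map
$$(\mathbf{Q}\cap\bK)\times\bigl(\fa'+(\fm\cap\fn\cap\fp)\bigr)\to\fq\cap\fp$$
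has surjective differential at $(1,a)$, and its image is dense. By Definition \ref{def:Z}(iii), the regular elements form a nonempty open subset of $\fq\cap\fp$. So there is a regular element $a+x$ with $a\in\fa'$ and $x\in\fm\cap\fn\cap\fp$. This sum is a Jordan decomposition, and therefore $x$ is regular in $\fm$. By Theorem \ref{thm:Kostant}, $x$ has a nonzero component in each simple root space of $\fm$. Since $x\in\fp$, all simple roots of $\fm$ are noncompact. These include all imaginary simple roots of $\fg$, so $\gamma$ is large.
\end{proof}

\subsection{Main results}\label{sec:main}

For $[\fh,\fb,\chi]\in\BB_0^*(G)$ and $[\fl,\fq,\chi^\#]\in\ZP_0^*(G)$, define
$$I[\fh,\fb,\chi]:=R^{\dim(\fn\cap\fk)}\bI_\fb^\fg\chi,\qquad
\tilde I[\fl,\fq,\chi^\#]:=R^{\dim(\fu\cap\fk)}\bI_\fq^\fg\left(\chi^\#\otimes S_0(L)\right).$$

\begin{corollary}[Mason-Brown, \cite{MB}]\label{cor:main}
Every irreducible $(\fg,\bK)$-module of infinitesimal character $0$ is principal unipotent. In the definitions of $I$ and $\tilde I$, the derived functors vanish in all other degrees. The diagram
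\begin{center}
\begin{tikzcd}
\BB_0^*(G) \arrow[r,"Z"] \arrow[dr,"I"'] & \ZP_0^*(G) \arrow[d,"\tilde I"]\\
& \unip_R(\cO)
\end{tikzcd}
\end{center}
commutes, and all three of its maps are bijections.
\end{corollary}

\begin{proof}
The first assertion is Proposition \ref{prop:simple}. By Theorem \ref{thm:localization} and Corollary \ref{cor:nonvanishing}, the map $\gamma\mapsto\Gamma(\cB,\cL_\gamma)$ is a bijection from $\BB_0^*(G)$ to $\Irrep_0(G)$. For $\gamma\in\BB_0^*(G)$ we have $\cI_\gamma=\cL_\gamma$ by Proposition \ref{prop:clean}, and this sheaf has no higher cohomology. So Theorem \ref{thm:duality} shows that $R^i\bI_\fb^\fg\chi=0$ for $i\neq\dim(\fn\cap\fk)$, and that
$$I(\gamma)\simeq\Gamma(\cB,\cL_\gamma)^\vee\otimes\det(\fk).$$
Hence $I$ is a bijection onto $\Irrep_0(G)=\unip_R(\cO)$.

Since $Z$ is surjective, (\ref{eqn:triangle}) gives the vanishing statement for $\tilde I$, as well as the identity $I=\tilde I\circ Z$. As $I$ is injective, so is $Z$. Thus $Z$ is a bijection, and so is $\tilde I=I\circ Z^{-1}$.
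\end{proof}

\begin{remark}\label{rmk:conventions}
We close by comparing conventions.
\begin{enumerate}
\item In \cite{MB}, the maps $I$ and $\tilde I$ are defined as Euler characteristics in the Grothendieck group. By the vanishing statement, these are the classes of our modules multiplied by $(-1)^{\dim(\fu\cap\fk)}$.

\item By Proposition \ref{prop:stages}, $S_0(L)$ is the spherical principal series tensored with the character $\varepsilon$ of $L$ which extends the sign of $\det(\fn\cap\fl)$. Tensoring $\chi^\#$ with $\varepsilon$ is an involution of $\ZP_0^*(G)$. If one prefers to take $S_0(L)$ exactly spherical, Corollary \ref{cor:main} holds after composing $Z$ with this involution.

\item The word `large' often refers to the stronger condition that all simple roots of the imaginary root system are noncompact. Applied to $Z(\gamma)$, the proof of Proposition \ref{prop:Z} shows that every $\gamma\in\BB_0^*(G)$ satisfies this condition. So Corollary \ref{cor:main} holds with either meaning.
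\end{enumerate}
\end{remark}

\end{document}
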